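\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Equivariant minimal embeddings in spheres]
{Equivariant minimal embeddings of Riemann surfaces in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every action of a finite group $G$ by automorphisms on a closed Riemann surface $\Sigma_g$ is realized by an equivariant conformal minimal embedding in a round sphere. This answers a question of C.~Wang and Z.~Wang. If $\Sigma_g$ has a smooth equivariant embedding in $\R^n$, then the sphere can be $S^{2n}$, and under a codimension condition its dimension can be at most $n+2$.

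These results come from a criterion for individual representations. For a representation in $\SO(2m+1)$ with $m\geq2$, an equivariant conformal minimal immersion in $S^{2m}$ exists exactly when a smooth equivariant immersion does, and this remains true for all cocompact Fuchsian groups. For finite groups the same holds for embeddings, if $m\geq 3$ and the codimension condition is satisfied.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A theorem of Bryant \cite{Br} states that every closed Riemann surface has a conformal minimal immersion in the round sphere $S^4$. Hano \cite{Ha} obtained linearly full immersions in every $S^{2m}$ with $m\geq2$, and Caniato \cite{Can} has recently constructed arbitrarily large families of branched ones. These theorems take no account of the automorphisms of the surface. In contrast, symmetry is a main source of embedded minimal surfaces in $S^3$ (see \cite{La,KKMS}), but there the groups are special and the complex structure is not given in advance. In this paper we prescribe both the complex structure and the group.

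Throughout, a pair $(\Sigma_g,G)$ consists of a connected closed Riemann surface of genus $g$ and a finite group of its holomorphic automorphisms. Immersions are not allowed to have branch points.

\begin{definition}
For a representation $\rho:G\to\OO(n)$, a map $f:\Sigma_g\to\R^n$ is {\it $\rho$-equivariant} if $f\circ h=\rho(h)\circ f$ for all $h\in G$. It is {\it $G$-equivariant} if this holds for some $\rho$. As in \cite{WW}, $d_g(G)$ denotes the least $n$ for which there is a smooth $G$-equivariant embedding in $\R^n$. We write $\mu(\Sigma_g,G)$ for the least $n$ for which there is a $G$-equivariant conformal minimal embedding in the unit sphere $S^n\subset\R^{n+1}$, and put $\mu(\Sigma_g,G)=\infty$ if there is none.
\end{definition}

C.~Wang and Z.~Wang \cite{WW} estimated $d_g(G)$ in general and computed it for the modular curves of prime level. They also asked whether equivariant embeddings in spheres can be taken to be minimal. We make this precise as follows.

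\begin{question}
Is $\mu(\Sigma_g,G)$ always finite? How does it compare with $d_g(G)$, and which representations can occur?
\end{question}

The closest earlier result that we know of is due to Ros \cite{Ro}. For $g\geq3$ and automorphism groups of order $84(g-1)$, $48(g-1)$ or $40(g-1)$, he proved that there is an equivariant conformal minimal immersion by first eigenfunctions in some sphere. For the Klein quartic he found one in $S^7$. Equivariant variational methods (see \cite{KKMS,So}) give minimal surfaces which in general may be branched, and whose complex structure is chosen by the variational problem. For open Riemann surfaces and Euclidean targets, equivariant minimal immersions were constructed by Forstneri\v{c} \cite{Fo}.

We will use two conditions from \cite{WW}. Call a point $x$ {\it singular} if its stabilizer $\Stab(x)$ is nontrivial, and {\it regular} otherwise. A representation $\rho:G\to\OO(n)$ satisfies the {\it eigenvalue condition} if, whenever $h(x)=x$, each eigenvalue of $dh_x$ is an eigenvalue of $\rho(h)$. It satisfies the {\it codimension condition} if $n>4$ and the fixed subspace $\Fix(\rho(h))$ has codimension at least $3$ for all $h\neq1$. Our main result is the following.

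\begin{theorem}\label{thm:main}
Every pair $(\Sigma_g,G)$ has a $G$-equivariant conformal minimal embedding in a round sphere, and
\[d_g(G)-1\leq\mu(\Sigma_g,G)\leq 2\,d_g(G).\]
If there is a smooth equivariant embedding in $\R^n$ whose representation satisfies the codimension condition, then $\mu(\Sigma_g,G)\leq n+2$. For $g\geq2$, the embeddings giving these upper bounds can be chosen so that $G$ is the whole group of isometries of the sphere which preserve the image.
\end{theorem}

Thus every upper bound for $d_g(G)$ gives one for minimal embeddings, for all invariant complex structures at once. For instance, $\mu(\Sigma_g,G)\leq24(g-1)$ when $g\geq2$, by \cite[Theorem~1.5]{WW}.

The surfaces that we construct are {\it superminimal}. This means that, in a local coordinate $z$, the vectors $\partial_{\bar z}^kf$ with $k\geq1$ span at each point a subspace on which the complexified inner product vanishes. They are also {\it full}, that is, contained in no linear hyperplane. Theorem~\ref{thm:main} follows from a criterion in which the representation is given.

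\begin{theorem}\label{thm:emb}
Given $(\Sigma_g,G)$, let $\rho:G\to\SO(2m+1)$ satisfy the codimension condition, where $m\geq3$. Then the following are equivalent.

(1) There is a smooth $\rho$-equivariant embedding $\Sigma_g\to S^{2m}$.

(2) $\rho$ satisfies the eigenvalue condition, and the finite set of singular points has an injective $\rho$-equivariant map to $S^{2m}$.

(3) There is a full $\rho$-equivariant conformal superminimal embedding $\Sigma_g\to S^{2m}$.

\noindent If they hold and $g\geq2$, then the embedding in (3) can be chosen so that the stabilizer of its image in $\OO(2m+1)$ is $\rho(G)$.
\end{theorem}

For immersions, neither the codimension condition nor the finiteness of the group is needed. Let $(M,\Gamma)$ denote a connected Riemann surface with a group of automorphisms which acts properly discontinuously and has compact quotient. Equivariance, singular points and the eigenvalue condition are defined as above.

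\begin{theorem}\label{thm:imm}
Given $(M,\Gamma)$ and $\rho:\Gamma\to\SO(2m+1)$ with $m\geq2$, the following are equivalent.

(1) There is a smooth $\rho$-equivariant immersion $M\to S^{2m}$.

(2) $\rho$ satisfies the eigenvalue condition.

(3) There is a full $\rho$-equivariant conformal superminimal immersion $M\to S^{2m}$.
\end{theorem}

For the trivial group this gives back the theorems of Bryant and Hano. For a closed hyperbolic surface $\mathbb{H}^2/\Gamma$, it says that every homomorphism $\Gamma\to\SO(2m+1)$ is the monodromy of a conformal minimal immersion $\mathbb{H}^2\to S^{2m}$. A full superminimal immersion forces the sphere to have even dimension and $\rho$ to preserve orientation (Remark~\ref{rem:sharp}). So Theorem~\ref{thm:imm} determines all the monodromies of such immersions in spheres of dimension at least $3$.

Now let $p\geq7$ be prime, and let $\Sigma(p)$ be the compact modular curve of level $p$, with automorphism group $\mathrm{PSL}(2,\mathbb{Z}/p\mathbb{Z})$. Here the computation in \cite{WW} leads to an exact value.

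\begin{corollary}\label{cor:mod}
The least dimension of a sphere in which $\Sigma(p)$ has a conformal superminimal embedding, equivariant under $\mathrm{PSL}(2,\mathbb{Z}/p\mathbb{Z})$, is $p+1$. In particular, the Klein quartic embeds conformally and minimally in $S^8$ with all of its $168$ automorphisms induced by rotations.
\end{corollary}

The proofs use the description of superminimal surfaces by holomorphic directrix curves, due to Calabi \cite{Cal} and Barbosa \cite{Ba}. An equivariant directrix is a generic oper structure on the orthogonal local system defined by $\rho$. Such structures were shown to exist by Arinkin \cite{Ar} for irreducible connections, and by Beraldo, Kazhdan and Schlank \cite{BKS} for semisimple local systems of classical groups. We give a short proof of the version that we need. It produces a surface with no control on the branch points, and the main work is to remove those, and then the double points, without changing $\rho$.

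For this we reflect the directrix $s$ in a meromorphic vector $X$ whose derivative is a multiple of $s$. This transformation has the same form as the Ribaucour transformation (compare \cite{DT}), and the vectors $X$ are given by an integral-free formula of the classical Weierstrass type, in terms of one free function $u$. A single transformation can remove a branch point of any order. At a singular point this requires $u$ to change by a character of the stabilizer, and $G$ itself may have no nontrivial characters. We avoid the difficulty by noting that the reflection depends only on $du/u$. The remaining defects are then removed by taking $u$ generic in a linear system.

Some questions are left open. We do not know whether the factor $2$ in Theorem~\ref{thm:main} is needed; it is caused only by elements whose fixed subspace has codimension $2$, and by low dimensions. Our method gives no full surfaces in spheres of odd dimension, so it does not decide whether $\mu$ equals $p$ or $p+1$ for $\Sigma(p)$. We also do not treat antiholomorphic symmetries.

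\medskip
\noindent{\bf Organization.} Section~\ref{sec:hor} introduces directrix curves and their transforms. In Section~\ref{sec:exist} we find one equivariant directrix. In Section~\ref{sec:remove} we remove branch points and double points, and in Section~\ref{sec:proofs} we deduce the results above. The tools are the Riemann--Roch theorem and elementary transversality.

\section{Horizontal curves and their transforms}\label{sec:hor}

Sections~\ref{subsec:tw} and \ref{subsec:dir} recall the twistor construction in an equivariant form. The transformation used in the rest of the paper is defined in Section~\ref{subsec:refl}.

\subsection{The twistor space}\label{subsec:tw}
Let $V=\C^{2m+1}$, let $\la\,,\ra$ be the complex bilinear extension of the Euclidean inner product, and put $q(v)=\la v,v\ra$. Orthogonality always refers to this form. A subspace is {\it isotropic} if $q$ vanishes on it. Let $Z$ be the projective manifold of isotropic subspaces of dimension $m$. Each $W\in Z$ is orthogonal to exactly two real unit vectors $\pm f$, and
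\[V=W\oplus\overline W\oplus\C f,\qquad W^\perp=W\oplus\C f.\]
Let $\pi(W)=f$, with the sign chosen so that $f,\mathrm{Re}\,w_1,\mathrm{Im}\,w_1,\ldots,\mathrm{Re}\,w_m,\mathrm{Im}\,w_m$ is a positive basis whenever $w_1,\ldots,w_m$ is a basis of $W$. The map $\pi:Z\to S^{2m}$ is real analytic, and
\begin{equation}\label{eq:pi}
\pi(RW)=\det(R)\,R\,\pi(W)\qquad\text{for }R\in\OO(2m+1).
\end{equation}

A holomorphic map $W$ from a connected Riemann surface to $Z$ will also be viewed as a subbundle of the trivial bundle with fibre $V$. If it has a local holomorphic section $w$ with $q(w_z(x))\neq0$, then $w_z(x)\notin W(x)$, and so $W$ is immersed at $x$. We call $W$ {\it horizontal} if $w_z\in W^\perp$ for all local holomorphic sections $w$. In that case put $f=\pi\circ W$, and define a linear form $\beta_x$ on $W(x)$ by $\beta(w)=\la w_z,f\ra=-\la w,f_z\ra$. Then
\begin{equation}\label{eq:beta}
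w_z\equiv\beta(w)f\pmod W,\qquad q(w_z)=\beta(w)^2.
\end{equation}
We call $x$ a {\it branch point} if $\beta_x=0$, or equivalently $dW_x=0$.

\begin{lemma}\label{lem:tw}
If $W$ is horizontal, then $f=\pi\circ W$ is real analytic, and it is a conformal superminimal immersion away from the branch points. If no nonzero vector lies in all the spaces $W(x)$, then $f$ is full.
\end{lemma}

\begin{proof}
Every smooth section $\eta$ of $W$ satisfies $\eta_{\bar z}\in W$ and $\eta_z\in W^\perp$. Differentiating $\la f,w\ra=0$ and $q(f)=1$ gives $f_{\bar z}\in W^\perp\cap f^\perp=W$. So all $\partial_{\bar z}^kf$ with $k\geq1$ lie in $W$, and in particular $f$ is weakly conformal. The real vector $f_{z\bar z}$ lies in $W^\perp$, so it is a multiple of $f$. Thus $f$ is harmonic. Since $f_z\in\overline W$, it vanishes exactly where $\beta$ does.

Suppose that a constant real vector $v$ is everywhere orthogonal to $f$. Then $v=\eta+\bar\eta$ for a smooth section $\eta$ of $W$, and $\eta_{\bar z}+\overline{\eta_z}=0$. The first term lies in $W$ and the second in $\overline W\oplus\C f$. So both vanish, and $\eta$ is constant. The last assertion follows.
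\end{proof}

\subsection{Equivariant directrix curves}\label{subsec:dir}
Fix $(M,\Gamma)$. Let $Y=M/\Gamma$, a closed Riemann surface, and write $\bar x$ for the image of $x\in M$. The group $\Stab(x)$ is cyclic of some order $\nu$. Near $x$ we use a coordinate $z$, vanishing at $x$, in which a generator $h$ acts by $z\mapsto\zeta z$, where $\zeta=\mathrm{e}^{2\pi\mathrm{i}/\nu}$. A closed discrete invariant subset of $M$ is a finite union of orbits.

Let $K$ be the field of invariant meromorphic functions on $M$, which is the function field of $Y$. For a finite-dimensional complex representation $E$ of $\Gamma$, let $\cM(E)$ be the space of equivariant meromorphic maps $M\to E$. The equivariant holomorphic maps form a locally free sheaf $\mathcal E$ of rank $\dim E$ on $Y$. Indeed, near $\bar x$ it has the basis $z^{a_j}v_j$, where the $v_j$ form a basis of $E$ with $hv_j=\zeta^{a_j}v_j$ and $0\leq a_j<\nu$. Since $\cM(E)$ is the space of meromorphic sections of $\mathcal E$, it has dimension $\dim E$ over $K$.

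Fix a nonconstant $t\in K$. Primes and the superscripts $(j)$ denote derivatives with respect to $t$. If a $K$-subspace of $\cM(E)$ is closed under differentiation, then its values at a generic point span a subspace of $E$ which does not depend on the point. That subspace is therefore a subrepresentation, of the same dimension.

Let $\Gamma$ act on $V$ through $\rho:\Gamma\to\OO(2m+1)$.

\begin{definition}
An element $s\in\cM(V)$ is a {\it directrix} if $q(s^{(j)})=0$ for $0\leq j<m$, and $q(s^{(m)})$ is not identically zero.
\end{definition}

If $q(s^{(j)})=0$ for all $j<k$, then differentiation and induction on $i+j$ give
\begin{equation}\label{eq:gram}
\la s^{(i)},s^{(j)}\ra=
\begin{cases}0,& i+j<2k,\\ (-1)^{k-i}q(s^{(k)}),& i+j=2k.\end{cases}
\end{equation}
So for a directrix, the Gram matrix of $s,s',\ldots,s^{(2m)}$ is invertible, and these vectors form a basis of $\cM(V)$. At a generic point put
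\[W_s=\mathrm{span}(s,\ldots,s^{(m-1)}),\qquad\text{so that}\qquad W_s^\perp=\mathrm{span}(s,\ldots,s^{(m)}).\]
As $Z$ is projective, $W_s$ extends to a holomorphic map $M\to Z$, which is horizontal and equivariant. A constant vector lying in every $W_s(x)$ is orthogonal to $s$, hence to all $s^{(j)}$, and so it is zero. Thus, if $m\geq1$ and $\rho(\Gamma)\subseteq\SO(2m+1)$, the map
\[f_s=\pi\circ W_s:M\to S^{2m}\]
is full and $\rho$-equivariant, and it is a conformal superminimal immersion outside finitely many orbits of branch points.

\subsection{Transforms by reflections}\label{subsec:refl}
Let $m\geq1$. For $X\in V$ with $q(X)\neq0$, let $\sigma_X(v)=v-2\la v,X\ra X/q(X)$. For $W\in Z$ and $X\in V\setminus W$, define $W\star X\in Z$ by
\begin{equation}\label{eq:star}
W\star X=
\begin{cases}
\sigma_XW, & \text{if }q(X)\neq0,\\
(W\cap X^\perp)\oplus\C\big(2\la w,X\ra X-q(X)w\big), & \text{if }X\notin W^\perp,
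\end{cases}
\end{equation}
where $w\in W$ is any vector with $\la w,X\ra\neq0$. At least one line applies, because the zeros of $q$ in $W^\perp$ form $W$. The two lines agree when both apply. So $W\star X$ is holomorphic in $(W,X)$.

If $X\in W^\perp$, then $W\star X=W$. Otherwise $(W+\C X)/(W\cap X^\perp)$ is a nondegenerate plane, which has two isotropic lines. Then $W\star X$ is the only element of $Z$, other than $W$, that is contained in $W+\C X$. In both cases, $W\star X$ depends only on $W$ and the class of $X$ in $\mathbb P(V/W)$.

\begin{lemma}\label{lem:val}
Let $W\in Z$, $f=\pi(W)$, and $\Phi(X)=\pi(W\star X)$ for $X\in V\setminus W$.

(1) If $y\in S^{2m}$ and $y\neq-f$, then $\Phi(f+y)=y$.

(2) If $\la X,f\ra=0$, then $\Phi(X)=-f$.

(3) On the set where $\la X,f\ra\neq0$, the map $\Phi$ is a submersion to $S^{2m}$.
\end{lemma}

\begin{proof}
For real $X$ we have $\Phi(X)=-\sigma_X(f)$ by \eqref{eq:pi}, and this gives (1). In general, $X$ is congruent modulo $W$ to $af+\bar w$, where $a=\la X,f\ra$ and $w\in W$. If $a=0$, we may replace $X$ by the real vector $w+\bar w$, which is orthogonal to $f$. This gives (2). If $a\neq0$, then $X/a$ is congruent to $f+y$ for a unique real vector $y\perp f$, and $X\mapsto y$ is a submersion. Finally,
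\[\Phi(X)=-\sigma_{f+y}(f)=\frac{(1-|y|^2)f+2y}{1+|y|^2}\]
is the inverse stereographic projection of $y$.
\end{proof}

Now let $W$ be a holomorphic curve in $Z$, and let $X$ be a meromorphic germ at $x$ which is not a section of $W$. The class of $X$ in the bundle $V/W$ has some finite order $k$, and $z^{-k}X$ defines a holomorphic section of $\mathbb P(V/W)$. So $W\star X$ is a holomorphic germ at $x$. Its $1$-jet does not change when we add to $X$ a germ vanishing to order at least $k+2$.

If $q(X)$ is not identically zero and $\sigma=\sigma_X$, then direct differentiation gives
\begin{equation}\label{eq:dsigma}
(\sigma v)_z=\sigma\Big(v_z-\frac{2\la v,X\ra}{q(X)}X_z\Big)\qquad\text{whenever }\la v,X_z\ra=0.
\end{equation}

Let $s$ be a directrix, and let $s^*_0,\ldots,s^*_{2m}\in\cM(V)$ be the basis dual to $s,\ldots,s^{(2m)}$. For a meromorphic function $u$ on a connected open subset of $M$, put
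\[X(u)=\sum_{j=0}^{2m}u^{(j)}s^*_j,\qquad\text{so that}\qquad\la X(u),s^{(j)}\ra=u^{(j)}\quad(0\leq j\leq2m).\]

\begin{lemma}\label{lem:trans}
(1) $X(u)'$ is a meromorphic multiple of $s$.

(2) If $q(X(u))$ is not identically zero, then $\tilde s=\sigma_{X(u)}s$ satisfies the conditions on $q(\tilde s^{(j)})$ in the definition of a directrix, and $W_{\tilde s}=W_s\star X(u)$.

(3) If $X$ is a meromorphic germ with $X'\in W_s^\perp$, and $u=\la X,s\ra$, then $X-X(u)$ is a section of $W_s$. If $X$ is constant, then $X=X(u)$.
\end{lemma}

\begin{proof}
Differentiating the relations defining $X(u)$ gives $\la X(u)',s^{(j)}\ra=0$ for $j<2m$. By \eqref{eq:gram}, this proves (1). By (1), \eqref{eq:dsigma} and induction, for $j\leq m$ the vector $\tilde s^{(j)}$ is the image under $\sigma_{X(u)}$ of $s^{(j)}$ plus a combination of $s,\ldots,s^{(j-1)}$. This proves (2). In (3), differentiation gives $\la X,s^{(j)}\ra=u^{(j)}$ for $j\leq m$, so $X-X(u)$ is orthogonal to $W_s^\perp$. If $X$ is constant, these relations hold for all $j$.
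\end{proof}

\section{Existence of an equivariant directrix}\label{sec:exist}

In this section we prove the following proposition, after a lemma on periods in Section~\ref{subsec:per}.

\begin{proposition}\label{pro:exist}
For every $m\geq0$ and every $\rho:\Gamma\to\OO(2m+1)$, there is a directrix in $\cM(V)$.
\end{proposition}

It is an orbifold version of the existence result in \cite{BKS}. The use of a count of quadratic equations in the style of Tsen's theorem, in Case~1 below, is taken from that paper.

\subsection{Finiteness of the period conditions}\label{subsec:per}
We say that $t$ is a coordinate at $x$ if it is holomorphic there and $dt_x\neq0$. This fails on finitely many orbits, which include the singular points. Let $P$ be a finite union of orbits outside which $t$ is a coordinate. It is nonempty, since $t$ has poles. Let $\cM_P(E)\subset\cM(E)$ consist of the maps which are holomorphic outside $P$.

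\begin{lemma}\label{lem:coker}
If $E\neq0$, then $\cM_P(E)$ has infinite dimension over $\C$. The operator $d/dt$ on $\cM_P(E)$ has a finite-dimensional cokernel.
\end{lemma}

\begin{proof}
The space $\cM_P(E)$ is the increasing union of the spaces $H_N=H^0(Y,\mathcal E(N\bar P))$, so the first assertion follows from the Riemann--Roch theorem. Differentiation raises the order of a pole by a bounded amount. So it maps $H_N$ into $H_{N+c}$ for some $c$ independent of $N$. Its kernel consists of constants, and $\dim H_{N+c}-\dim H_N\leq c\,|\bar P|\dim E$. Hence the quotients $H_{N+c}/(H_N)'$ have bounded dimension. The cokernel is their direct limit.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:exist}}
We use induction on $m$. There are two cases, of which the first includes $m=0$.

\smallskip
Case 1: $V$ has no nonzero invariant isotropic subspace. Let $\mathcal V$ be the bundle on $Y$ associated with $V$, fix a regular point $p$, and let $H_N=H^0(Y,\mathcal V(N\bar p))$. Below, $C$ and the divisor $D$ do not depend on $N$. By the Riemann--Roch theorem, $\dim H_N\geq(2m+1)N-C$. For $s\in H_N$ and $j<m$, the poles of $q(s^{(j)})\in K$ are bounded by $2N\bar p+D$. So the conditions $q(s^{(j)})=0$, $0\leq j<m$, amount to at most $m(2N+C)$ homogeneous quadratic equations on $H_N$. For large $N$ there are more unknowns than equations, and there is a solution $s\neq0$.

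Suppose that $q(s^{(m)})=0$. By \eqref{eq:gram}, the $m+1$ vectors $s,\ldots,s^{(m)}$ span an isotropic space. So they are linearly dependent, and their span is closed under differentiation. It then comes from a nonzero invariant isotropic subspace of $V$, a contradiction. Hence $s$ is a directrix.

\smallskip
Case 2: $V$ has a nonzero invariant isotropic subspace. Let $U$ be a minimal one, and let $k=\dim U$. Since $\rho$ is real, $\overline U$ is invariant and isotropic, and $\la\,,\ra$ pairs it perfectly with $U$. The space $V_0=(U\oplus\overline U)^\perp$ is the complexification of an orthogonal representation of dimension $2m_0+1$, where $m_0=m-k$. By induction there is a directrix $s_0\in\cM(V_0)$.

Let $a\wedge b$ denote the skew endomorphism $v\mapsto\la b,v\ra a-\la a,v\ra b$. Put $\mathfrak n_1=U\wedge V_0$ and $\mathfrak n_2=U\wedge U$, with $\Gamma$ acting by conjugation. The elements of $\mathfrak n_1\oplus\mathfrak n_2$ are nilpotent, $[\mathfrak n_1,\mathfrak n_1]\subseteq\mathfrak n_2$, and $\mathfrak n_2$ is central in $\mathfrak n_1\oplus\mathfrak n_2$. Choose $P$ as in Section~\ref{subsec:per}, containing the poles of $s_0$. We claim that there are $\alpha\in\cM_P(U)$, $A\in\cM_P(\mathfrak n_1)$ and $T\in\cM_P(\mathfrak n_2)$ with
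\[\alpha\neq0,\qquad A'=\alpha\wedge s_0,\qquad T'=\tfrac12[A,A'].\]
By Lemma~\ref{lem:coker}, the equation for $A$ is solvable for all $\alpha$ in a subspace of infinite dimension. On that subspace choose $A$ to depend linearly on $\alpha$. By the same lemma, the solvability of the equation for $T$ is then equivalent to finitely many homogeneous quadratic equations in $\alpha$. These have a nonzero solution, which proves the claim.

The map $R=\exp(A+T)$ is meromorphic, equivariant and orthogonal, and
\[R^{-1}R'=A'+T'-\tfrac12[A,A']=\alpha\wedge s_0.\]
So $(Rv)'=R\nabla v$, where $\nabla v=v'+\la s_0,v\ra\alpha-\la\alpha,v\ra s_0$.

Since $U$ is irreducible, $\alpha,\ldots,\alpha^{(k-1)}$ is a basis of $\cM(U)$. Choose $b\in\cM(\overline U)$ with $\la b,\alpha^{(j)}\ra=0$ for $j<k-1$ and $\la b,\alpha^{(k-1)}\ra=1$. Then $\la b^{(j)},\alpha\ra=0$ for $j<k-1$, and $\la b^{(k-1)},\alpha\ra=\pm1$. Hence $\nabla^jb=b^{(j)}$ for $j<k$, and $\nabla^kb=b^{(k)}\mp s_0$. For $0\leq j\leq m_0$ let
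\[F_j=\cM(\overline U)+Ks_0+\cdots+Ks_0^{(j-1)},\]
where $F_0=\cM(\overline U)$. By \eqref{eq:gram}, $F_{m_0}$ is isotropic and is orthogonal to $s_0$ and $s_0^{(m_0)}$. So on $F_{m_0}$ we have $\nabla v=v'-\la\alpha,v\ra s_0$, and induction gives
\[\nabla^{k+j}b\equiv\mp s_0^{(j)}\pmod{F_j},\qquad0\leq j\leq m_0.\]
Thus $q(\nabla^jb)=0$ for $j<m$, and $q(\nabla^mb)=q(s_0^{(m_0)})\neq0$. So $s=Rb$ is a directrix. \qed

\section{Removal of branch points and double points}\label{sec:remove}

From now on, $m\geq2$ and $\rho(\Gamma)\subseteq\SO(2m+1)$. Throughout this section $s$ is a directrix, $W=W_s$ and $f=f_s$. Section~\ref{subsec:loc} contains the local computations. In Section~\ref{subsec:twist} we carry them out simultaneously at finitely many orbits, and in Section~\ref{subsec:gen} we also control all the other points.

\subsection{Transforms near a point}\label{subsec:loc}

\begin{lemma}\label{lem:keep}
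Suppose that $x$ is not a branch point of $W$, and let $X$ be a meromorphic germ at $x$. Then $W\star X$ is immersed at $x$ in each of the following cases.

(1) $X$ is holomorphic, $X_z\in W$, and $q(X(x))\neq0$.

(2) $X$ is holomorphic, and the restriction of $\la X(x),\cdot\,\ra$ to $W(x)$ is not a multiple of $\beta_x$.

(3) $X_z\in W^\perp$, and the class of $X$ in $V/W$ has a pole at $x$. In this case we also have $(W\star X)(x)=W(x)$.
\end{lemma}

\begin{proof}
In (1) and (3), let $w$ be a holomorphic section of $W$ with $\beta_x(w)=1$.

(1) The reflection $\sigma_X$ is holomorphic near $x$. By \eqref{eq:dsigma} and \eqref{eq:beta}, the section $\sigma_Xw$ of $W\star X$ has $q((\sigma_Xw)_z)=q(w_z)=1$ at $x$.

(2) The restriction is nonzero, so near $x$ the spaces $W\cap X^\perp$ form a holomorphic subbundle of both $W$ and $W\star X$. The form $\beta_x$ does not vanish on its fibre. So it has a section $w$ with $q(w_z(x))\neq0$.

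(3) Subtracting a meromorphic section of $W$ from $X$ changes neither the hypotheses nor $W\star X$. So we may assume that $X=z^{-k}\xi$, where $k\geq1$, $\xi$ is holomorphic, and $\xi(0)\notin W(x)$. Since $z^{k+1}X_z=-k\xi+z\xi_z$ lies in $W^\perp$, we have $\xi(0)\in W(x)^\perp$. After scaling, $\xi(0)\equiv f(x)$ modulo $W(x)$, and $q(\xi(0))=1$. So $\sigma_X=\sigma_\xi$ is holomorphic near $x$, and $(W\star X)(x)=W(x)$.

Write $\la\xi,w\ra=az+O(z^2)$. Comparing the coefficients of $z^{-k}$ in $\la X,w\ra_z=\la X,w_z\ra$ gives $(1-k)a=1$. At $z=0$ we therefore have
\[w_z-\frac{2\la w,X\ra}{q(X)}X_z=w_z+2ka\,\xi(0)\equiv(1+k)a\,f(x)\pmod{W(x)}.\]
By \eqref{eq:dsigma}, $q((\sigma_Xw)_z)=(1+k)^2a^2\neq0$ at $x$.
\end{proof}

\begin{definition}
A meromorphic germ $X$ at $x$ is {\it admissible} if it is not a section of $W$, if $X_z\in W^\perp$, and if there is a character $\chi$ of $\Stab(x)$ such that $X\circ h=\chi(h)\rho(h)X$ for all $h\in\Stab(x)$. We call it {\it untwisted} if $\chi$ is trivial.
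\end{definition}

At a regular point, every admissible germ is untwisted. The next lemma is the only place where we use the eigenvalue condition in the construction.

\begin{lemma}\label{lem:germ}
Suppose that $\rho$ satisfies the eigenvalue condition.

(1) At every point $x$ there is an admissible germ $X$ such that $W\star X$ is immersed at $x$.

(2) Suppose that $x$ is not a branch point, and that $y\in S^{2m}$ is fixed by $\rho(\Stab(x))$. Then $X$ can be chosen so that, in addition, $\pi((W\star X)(x))=y$. If $y\neq-f(x)$, then it can also be untwisted.
\end{lemma}

\begin{proof}
Put $W_0=W(x)$ and $f_0=f(x)$, and let $h$ and $\zeta$ be as in Section~\ref{subsec:dir}. Then $\rho(h)$ fixes $f_0$ and preserves $W_0$ and $\overline{W}_0$.

We begin with (2). If $y\neq-f_0$, take the constant $X=f_0+y$, and apply Lemmas~\ref{lem:val}(1) and \ref{lem:keep}(1). Suppose that $y=-f_0$. The space $\overline W_0$ is dual to $W_0$, has dimension $m\geq2$, and is spanned by eigenvectors of $\rho(h)$. So for one of these eigenvectors $c$, the form $\la c,\cdot\,\ra$ on $W_0$ is not a multiple of $\beta_x$. Take the constant $X=c$, and apply Lemmas~\ref{lem:val}(2) and \ref{lem:keep}(2).

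It remains to prove (1) when $x$ is a branch point. There are $\epsilon\in\{1,-1\}$ and a nonzero $c\in\overline W_0$ with $\rho(h)c=\zeta^{-\epsilon}c$. This is clear if $x$ is regular. If $x$ is singular, then $\zeta\neq1$ is an eigenvalue of $\rho(h)$ on $W_0\oplus\overline W_0$, and the claim follows because $\rho(h)$ is real.

For small $z$, let $\xi(z)$ be the unique vector of $W(z)^\perp$ which is congruent to $f_0$ modulo $\overline W_0$. It is holomorphic, and uniqueness gives $\xi(\zeta z)=\rho(h)\xi(z)$. Since $dW_x=0$, we have $\xi(z)=f_0+O(z^2)$. Hence $z^{\epsilon-1}\xi(z)$ has no residue. Integrating term by term, with no constant of integration, we define
\[X=c+\int\epsilon z^{\epsilon-1}\xi(z)\,dz=c+z^\epsilon f_0+O(z^{\epsilon+2}).\]
Then $X_z\in W^\perp$ and $X(\zeta z)=\zeta^\epsilon\rho(h)X(z)$. So $X$ is admissible.

Again because $dW_x=0$, the curve $W\star X$ has the same $1$-jet as $W_0\star(zf_0+c)$ if $\epsilon=1$, and as $W_0\star(f_0+zc)$ if $\epsilon=-1$. Choose $w\in W_0$ with $\la w,c\ra=1$. By \eqref{eq:star} and continuity,
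\[W_0\star(af_0+bc)=(W_0\cap c^\perp)\oplus\C\,(2b^2c+2abf_0-a^2w)\]
for all $[a:b]\in\mathbb P^1$. The vectors $c,f_0,w$ are independent modulo $W_0\cap c^\perp$, so this is an embedded conic. Thus $W\star X$ is immersed at $x$ for both values of $\epsilon$.
\end{proof}

\subsection{Twisted transforms}\label{subsec:twist}

\begin{proposition}\label{pro:twist}
Let $x_1,\ldots,x_l$ lie in distinct orbits, and let $X_i$ be an admissible germ at $x_i$. Then there is a directrix $\tilde s$ such that $W_{\tilde s}$ and $W\star X_i$ have the same $1$-jet at $x_i$ for each $i$.
\end{proposition}

\begin{proof}
Choose a regular point $x_0$ in a further orbit, and let $X_0$ be a nonzero constant real vector. For $0\leq i\leq l$, put $u_i=\la X_i,s\ra$. By Lemma~\ref{lem:trans}(3), $u_i$ is not identically zero, $W\star X(u_i)=W\star X_i$, and $X(u_0)=X_0$. Each element of $\Stab(x_i)$ multiplies $u_i$ by a constant. So $\omega_i=u_i'/u_i$ is invariant, and it is the germ of a meromorphic function on $Y$.

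By the Riemann--Roch theorem there is $\omega\in K$ such that $\omega-\omega_i$ vanishes to any prescribed order at $x_i$, for all $i$. The germs
\[\tilde u_i=u_i\exp\int_{x_i}(\omega-\omega_i)\,dt\]
satisfy $\tilde u_i'=\omega\tilde u_i$. If the prescribed order is large enough, then $X(\tilde u_i)-X(u_i)$ vanishes to such high order that $W\star X(\tilde u_i)$ and $W\star X_i$ have the same $1$-jet at $x_i$, and that $q(X(\tilde u_0))\neq0$ at $x_0$.

Define $Q_j\in K$ by $Q_0=1$ and $Q_{j+1}=Q_j'+\omega Q_j$, and put $X_\omega=\sum_{j=0}^{2m}Q_js_j^*\in\cM(V)$. Then $X(\tilde u_i)=\tilde u_iX_\omega$ near $x_i$. In particular, $q(X_\omega)$ is not identically zero, and $\tilde s=\sigma_{X_\omega}s$ belongs to $\cM(V)$. A reflection does not change when its vector is rescaled, so $\tilde s=\sigma_{X(\tilde u_i)}s$ near $x_i$. The result now follows from Lemma~\ref{lem:trans}(2) and the identity theorem.
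\end{proof}

\subsection{General position}\label{subsec:gen}
Call a finite union $B$ of orbits {\it large for $s$} if, at every point outside $B$, the function $t$ is a coordinate and $s,\ldots,s^{(2m)}$ are holomorphic and linearly independent. Such sets exist. They contain all singular points and all branch points.

\begin{proposition}\label{pro:gen}
Let $B$ be large for $s$, let $x_1,\ldots,x_l$ represent its orbits, and let $p\in M\setminus B$. For each $i$, let $X_i$ be an untwisted admissible germ at $x_i$ such that $W\star X_i$ is immersed at $x_i$. Then there is a directrix $\tilde s$ such that $f_{\tilde s}$ is an immersion, and
\[f_{\tilde s}(x_i)=\pi((W\star X_i)(x_i))\quad(1\leq i\leq l),\qquad f_{\tilde s}(p)=f(p).\]

Suppose moreover that $(M,\Gamma)=(\Sigma_g,G)$, that $m\geq3$, that $\rho$ satisfies the codimension condition, and that the equivariant map $B\cup Gp\to S^{2m}$ with these values is injective. Then $f_{\tilde s}$ can be an embedding.
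\end{proposition}

\begin{proof}
Step 1: a family of transforms. As the $X_i$ are untwisted, the $u_i=\la X_i,s\ra$ are germs of meromorphic functions on $Y$. By Lemma~\ref{lem:trans}(3), there is $k>0$ such that $W\star X(u)$ and $W\star X_i$ have the same $1$-jet at $x_i$ whenever $u-u_i$ vanishes to order at least $k$ at $\bar x_i$. By the Riemann--Roch theorem, there is $u_*\in K$ which satisfies these conditions for all $i$ and is holomorphic on $M^\circ=M\setminus(B\cup\Gamma p)$. Let $\bar g$ be the genus of $Y$, take $N\geq kl+2\bar g+2(2m+1)$, and put
\[\mathcal A=u_*+H^0\big(Y,\mathcal O(N\bar p-k\bar x_1-\cdots-k\bar x_l)\big).\]
For $u\in\mathcal A$, the map $X(u)$ is equivariant, and it is holomorphic on $M^\circ$. By the choice of $N$, the elements of $\mathcal A$ realize arbitrary $2m$-jets at any two points $x,y\in M^\circ$ in distinct orbits. Therefore the affine map
\begin{equation}\label{eq:ev}
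\mathcal A\to V\times V,\qquad u\mapsto\big(X(u)(x),X(u)(y)\big),
\end{equation}
is onto.

For almost every $u\in\mathcal A$, the function $q(X(u))$ is not identically zero and $u$ has a pole at $p$. For these $u$, Lemma~\ref{lem:trans} gives a directrix $s_u=\sigma_{X(u)}s$ with $W_{s_u}=W\star X(u)$. Write $f_u=f_{s_u}$. By construction, $f_u$ is immersed at each $x_i$ and has the required value there. Since $\la X(u),s\ra=u$ and $s$ is holomorphic at $p$, the class of $X(u)$ in $V/W$ has a pole at $p$. By Lemma~\ref{lem:keep}(3), $f_u$ is immersed at $p$ and $f_u(p)=f(p)$. By equivariance, $f_u$ is immersed at all points of $B\cup\Gamma p$.

\smallskip
Step 2: branch points. For $x\in M^\circ$, the kernel of $\beta_x$ is spanned by $s(x),\ldots,s^{(m-2)}(x)$. By Lemma~\ref{lem:keep}(1) and (2), $f_u$ is immersed at $x$ unless $X(u)(x)$ lies in
\[D_x=\{X\in V\mid\la X,s^{(j)}(x)\ra=0\text{ for }0\leq j\leq m-2,\text{ and }q(X)=0\}.\]
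The $m-1$ linear equations define a subspace containing $s^{(m)}(x)$, on which $q$ is not identically zero. So $D_x$ has complex codimension $m$. By \eqref{eq:ev}, the analytic set
\[\{(x,u)\in M^\circ\times\mathcal A\mid X(u)(x)\in D_x\}\]
has complex dimension at most $\dim\mathcal A+1-m<\dim\mathcal A$. Its projection to $\mathcal A$ has measure zero. This proves the first assertion. Since $W(x)\subset D_x$, we also see that for almost every $u$,
\begin{equation}\label{eq:fu}
X(u)(x)\notin W(x)\quad\text{and}\quad f_u(x)=\pi\big(W(x)\star X(u)(x)\big)\qquad\text{for all }x\in M^\circ.
\end{equation}

\smallskip
Step 3: double points. Assume the further hypotheses, and let $r=\dim_\R\mathcal A$. We use the right side of \eqref{eq:fu} to define $f_u(x)$ on the open set where $X(u)(x)\notin W(x)$. Put
\[\Lambda=\{(x,u)\in M^\circ\times\mathcal A\mid\la X(u)(x),f(x)\ra=0\}.\]
By \eqref{eq:ev}, $\Lambda$ is a smooth bundle over $M^\circ$ whose fibres have real codimension $2$ in $\mathcal A$. So $\dim_\R\Lambda=r$. By Lemma~\ref{lem:val}, $f_u(x)=-f(x)$ on $\Lambda$, while outside $\Lambda$ the map $u\mapsto f_u(x)$ is a submersion.

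Let $\Theta\subset S^{2m}$ be the union of the subspheres $S^{2m}\cap\Fix(\rho(h))$, $h\neq1$, and of the finite set of prescribed values on $B\cup Gp$. It is a finite union of submanifolds of codimension at least $3$. We claim that $f_u(M^\circ)$ misses $\Theta$ for almost every $u$. The pairs $(x,u)\notin\Lambda$ with $f_u(x)\in\Theta$ form finitely many manifolds of dimension at most $r-1$, so their projection to $\mathcal A$ is a null set. For $(x,u)\in\Lambda$, the condition $f_u(x)\in\Theta$ means $-f(x)\in\Theta$. These points $x$ form a null set, because $f$ is full and real analytic and $\Theta$ lies in finitely many hyperplanes. The part of $\Lambda$ above them is a null subset of a manifold of dimension $r$, so it has a null image in $\mathcal A$. This proves the claim. For such $u$, a point of $M^\circ$ has an image different from those of the other points of its orbit, and from those of the points of $B\cup Gp$.

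It remains to consider triples $(x,y,u)$ with $f_u(x)=f_u(y)$, where $x,y\in M^\circ$ lie in distinct orbits. Suppose first that $(y,u)\notin\Lambda$. By \eqref{eq:ev}, we can vary $X(u)(y)$ freely while fixing $X(u)(x)$. So the equation is cut out transversally, and its solutions form a manifold of dimension $r+4-2m<r$. The same applies if $(x,u)\notin\Lambda$. Finally, the triples with both $(x,u)$ and $(y,u)$ in $\Lambda$ form a manifold of dimension $r$, which is a bundle over the set of pairs $(x,y)$. On it the equation becomes $f(x)=f(y)$. This holds only on a null set of pairs, since $f$ is real analytic and nonconstant. So in all cases the projection to $\mathcal A$ is a null set.

Hence, for almost every $u$, the immersion $f_u$ is injective. It is an embedding because $\Sigma_g$ is compact.
\end{proof}

\section{Equivariant minimal immersions and embeddings}\label{sec:proofs}

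In Section~\ref{subsec:interp} we combine the constructions above into an existence theorem with prescribed values. The results of the introduction are derived from it in Sections~\ref{subsec:crit} and \ref{subsec:dim}.

\subsection{Existence with prescribed values}\label{subsec:interp}

\begin{theorem}\label{thm:interp}
Given $(M,\Gamma)$, let $\rho:\Gamma\to\SO(2m+1)$ satisfy the eigenvalue condition, where $m\geq2$. Let $B_0\subset M$ be a finite union of orbits containing the singular points, and let $e:B_0\to S^{2m}$ be $\rho$-equivariant. Then $e$ extends to a full $\rho$-equivariant conformal superminimal immersion $M\to S^{2m}$.

If $(M,\Gamma)=(\Sigma_g,G)$, $m\geq3$, $\rho$ satisfies the codimension condition, and $e$ is injective, then the extension can be an embedding.
\end{theorem}

\begin{proof}
Start with a directrix $s_1$ given by Proposition~\ref{pro:exist}. We transform it four times.

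First, apply Proposition~\ref{pro:twist} at one point of each singular orbit, with the germs of Lemma~\ref{lem:germ}(1). We get a directrix $s_2$ for which no singular point is a branch point.

Second, apply Proposition~\ref{pro:twist} to $s_2$ at the same points $x$, with the germs of Lemma~\ref{lem:germ}(2) for $y=e(x)$. We get $s_3$ such that, at all singular points, $f_{s_3}$ is immersed and agrees with $e$.

Third, choose a set which is large for $s_3$, and apply Proposition~\ref{pro:gen}. At singular points $x$ we use the untwisted germs of Lemma~\ref{lem:germ}(2) for $y=f_{s_3}(x)$. At regular points we use the germs of Lemma~\ref{lem:germ}(1), which are automatically untwisted. We get $s_4$ such that $f_{s_4}$ is an immersion on all of $M$ and agrees with $e$ at the singular points.

Fourth, choose $B\supseteq B_0$ which is large for $s_4$. The points of $B\setminus B_0$ are regular, so $e$ extends equivariantly to $B$. Apply Proposition~\ref{pro:gen} to $s_4$, with the germs of Lemma~\ref{lem:germ}(2) for $y=e(x)$. These are untwisted, since either $x$ is regular or $y=f_{s_4}(x)$. The result is the required immersion.

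Under the further hypotheses, points with trivial stabilizer are dense in $S^{2m}$. So in the last step the extension of $e$ to $B$ can be injective. Since $f_{s_4}$ is full and real analytic, we can choose $p\notin B$ such that $f_{s_4}(p)$ has trivial stabilizer and does not lie in $e(B)$. Then the prescribed values on $B\cup Gp$ are distinct, and Proposition~\ref{pro:gen} gives an embedding.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:emb} and \ref{thm:imm}}\label{subsec:crit}

\begin{proof}[Proof of Theorem~\ref{thm:imm}]
Clearly (3) implies (1). If $f$ is a smooth equivariant immersion and $h(x)=x$, then the injective map $df_x$ intertwines $dh_x$ and $\rho(h)$. So (1) implies (2). Assume (2). Every element of $\SO(2m+1)$ fixes a unit vector, and the groups $\Stab(x)$ are cyclic. So the singular set has an equivariant map to $S^{2m}$, and Theorem~\ref{thm:interp} gives (3).
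\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emb}]
As above, (3) implies (1), and (1) implies (2). By Theorem~\ref{thm:interp}, (2) implies (3).

Now let $g\geq2$, and let $\widehat G$ be the finite group of all holomorphic and antiholomorphic automorphisms of $\Sigma_g$. For $a\in\widehat G\setminus G$, the set of $x$ with $a(x)\in Gx$ is nowhere dense. So we can choose points $x_a$ and $y_a$ such that all the points $x_a,y_a,a(x_a),a(y_a)$, for $a\in\widehat G\setminus G$, are regular and lie in distinct $G$-orbits. Let $B_0$ consist of these orbits and the singular points. Extend the map in (2) to an injective equivariant map $e$ on $B_0$, generically, so that
\[|e(x_a)-e(y_a)|\neq|e(a(x_a))-e(a(y_a))|\qquad\text{for all }a\in\widehat G\setminus G.\]
Let $f$ be an embedding extending $e$, as given by Theorem~\ref{thm:interp}. If $R\in\OO(2m+1)$ preserves $f(\Sigma_g)$, then $h=f^{-1}\circ R\circ f$ lies in $\widehat G$. By the inequalities above, $h\in G$. Then $R\circ f=\rho(h)\circ f$, and $R=\rho(h)$ because $f$ is full.
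\end{proof}

\begin{remark}\label{rem:sharp}
It is classical that a full superminimal immersion $f$ in $S^n$ exists only if $n=2m$, and that $f$ or $-f$ then equals $\pi\circ W$ for a unique horizontal holomorphic curve $W$, namely the span of the $\partial_{\bar z}^kf$ (see \cite{Cal,Ba}, and \cite{Can} for a recent account). If $f$ is $\rho$-equivariant, then so is $W$, and \eqref{eq:pi} gives $\det\rho=1$. So the restriction to $\SO(2m+1)$ in both theorems is forced.

The bounds on $m$ are also needed. Theorem~\ref{thm:imm} fails for $m=1$, since a closed surface of positive genus does not immerse in $S^2$. Theorem~\ref{thm:emb} fails for $m=2$, even for the trivial group. Indeed, the normal curvature of a superminimal surface in $S^4$ does not change sign, and a closed orientable embedded surface has normal Euler number zero. So such a surface is totally geodesic (see \cite{Fr}).
\end{remark}

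\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:mod}}\label{subsec:dim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound holds because $S^n\subset\R^{n+1}$. For the upper bounds, let $e:\Sigma_g\to\R^n$ be a smooth embedding which is equivariant for $\rho_0:G\to\OO(n)$. Such an embedding always exists (see \cite[Section~1]{WW}), and $n\geq3$. Write $\mathbf 1$ for the trivial representation on $\R$. By inverse stereographic projection, $\Sigma_g$ embeds smoothly and equivariantly in the unit sphere of every representation which contains $\rho_0\oplus\mathbf 1$.

For $h\neq1$, the subspace $\Fix(\rho_0(h))$ has codimension at least $2$. To see this, note that $\rho_0(h)\neq1$ because $e$ is injective, and suppose that $\rho_0(h)$ is a reflection in a hyperplane. The complement in $\Sigma_g$ of the finite fixed set of $h$ is connected, and its image misses the hyperplane. So that image lies on one side. But it is invariant under the reflection, which is absurd.

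Hence $\rho=\rho_0\oplus\rho_0\oplus\mathbf 1$ satisfies the codimension condition and takes values in $\SO(2n+1)$. Theorem~\ref{thm:emb}, with $m=n$, gives a conformal minimal embedding in $S^{2n}$. Taking $n=d_g(G)$, we get $\mu(\Sigma_g,G)\leq2d_g(G)$.

If $\rho_0$ itself satisfies the codimension condition, then $n\geq5$. Put $\rho=\rho_0\oplus\det\rho_0\oplus\mathbf 1$ if $n$ is odd, and add one more copy of $\mathbf 1$ if $n$ is even. Then $\rho$ satisfies the codimension condition, has determinant $1$, and has odd dimension between $7$ and $n+3$. So Theorem~\ref{thm:emb} gives $\mu(\Sigma_g,G)\leq n+2$. In both cases, the last assertion of Theorem~\ref{thm:emb} gives the statement about the symmetry group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mod}]
Let $G=\mathrm{PSL}(2,\mathbb Z/p\mathbb Z)$. We use two results of Wang and Wang. First, $d_g(G)=p+1$ for this action \cite[Theorem~1.6]{WW}. Second, this value is attained by a representation $\rho_0:G\to\OO(p+1)$ which satisfies the codimension condition \cite[Proposition~4.3 and its proof]{WW}.

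Since $G$ is perfect, $\rho_0\oplus\mathbf 1$ takes values in $\SO(p+2)$. As in the previous proof, Theorem~\ref{thm:emb} gives an equivariant conformal superminimal embedding in $S^{p+1}$. Conversely, the image of any such embedding in $S^n$ spans an invariant subspace of dimension at least $d_g(G)=p+1$. That dimension is odd by Remark~\ref{rem:sharp}, so it is at least $p+2$. Hence $n\geq p+1$.
\end{proof}

\end{document}
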